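\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hk}{\hat{\kappa}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Extremal black hole throats without a smooth extremal limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a family of stationary black holes whose surface gravity
tends to zero develops an extremal throat, without assuming that the family
extends smoothly to extremality. We work in Einstein--Maxwell--scalar theory
in any dimension. The geometry and fields on the spatial sections of a
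Gaussian null chart are assumed bounded together with their angular
derivatives, while their radial derivatives may diverge. We prove that the
throat forms if and only if one number in the string Carroll expansion, the
surface gravity times the radial derivative of the area at the horizon, tends
to zero. The quadratic term in the temporal metric component is then fixed by
the horizon data. We obtain a rate of convergence with any exponent below
$1/2$, and no exponent above $1/2$ holds throughout this class of theories.
In four dimensions the criterion is automatically satisfied by static or
higher genus Einstein--Maxwell black holes with $\Lambda\leq0$, and by
axisymmetric vacuum black holes with spherical horizons and $\Lambda=0$. We
also construct a family that forms a throat although its second order
expansion diverges, and a family for which the criterion fails.
\end{abstract}
\maketitle

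\section{Introduction}
\label{sec:intro}

A black hole close to extremality is expected to develop a long throat,
modelled on the near horizon geometry of an extremal
solution~\cite{KLR,KL}. The standard cases are $\AdS_2\times S^2$ for
Reissner--Nordstr\"om (RN)~\cite{MMS} and the near horizon extremal Kerr
(NHEK) geometry~\cite{BH}. For explicit solutions the throat is found by
scaling the metric. For a general family one needs a reason why the scaled
metrics converge, and why their limit has the expected form.

At nonzero surface gravity $\kappa$, the first radial order of the metric
defines the string Carroll expansion~\cite{BagchiI,BagchiII,BagchiLG}. Its
relation to the throat was worked out by Shinde and Mandlik, first for
RN~\cite{SM1} and then for every stationary family that extends smoothly to
extremality in a common Gaussian null chart~\cite{SM2}. They scale $\kappa$
together with the radial coordinate, and find that exactly one further Taylor
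coefficient, the quadratic term in $g_{vv}$, can survive. Smoothness through
extremality is what controls the Taylor remainder in their argument.

That hypothesis is a serious restriction. Horowitz, Kolanowski and
Santos~\cite{HKS} showed, by linear analysis and numerical solutions, that
generic extremal black holes in anti-de Sitter space deviate from their near
horizon geometry by noninteger powers of the radial distance. The power can
be smaller than one, and tidal forces at the horizon then diverge as
$\kappa\to0$. They found that the $\AdS_2\times S^2$ geometry nevertheless
persists, but a Taylor expansion cannot establish this.

In this paper we replace radial smoothness by the field equations. Our only
uniform assumption, Eq.~\eqref{eq:B}, bounds the data on each spatial section
and their angular derivatives. Let $\cA(\rho)$ be the area of the section at
affine distance $\rho$ from the horizon. We show that the throat forms if and
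only if $\kappa\cA'(0)\to0$, and we bound the distance to the throat in terms
of first order horizon data. We also show that an extremal near horizon
geometry always appears at some intermediate scale, and that the throat can
fail only if this geometry has larger area than the horizon. This yields
convergence with no further condition for two classes of four dimensional
black holes. One of them consists of the static charged solutions of the
theory studied in~\cite{HKS}. Unlike the result of~\cite{SM2}, ours applies
only to solutions of the field equations.

Several ingredients come from earlier work. In four dimensions
$\kappa\cA'(0)$ is essentially the extremality parameter of Booth and
Fairhurst~\cite{BF}; see also Mars~\cite{Mars}. Null focusing was used to
show the rigidity of $\AdS_2$ regions in~\cite{MMS,GG}, and it has been
combined with area--charge inequalities in recent work on black hole
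uniqueness~\cite{Radu,HLLZ}. The closest result on throat formation is due to
Reiris~\cite{Reiris}. He showed that a homogeneously regular limit of maximal
axisymmetric vacuum data on $S^2\times\mathbb R$ is the extreme Kerr throat
if it saturates the area--angular momentum inequality. There, smooth
convergence and saturation are hypotheses. For stationary families we prove
the convergence, and in the two classes above also the saturation.

Section~\ref{sec:general} derives the estimates and the criterion.
Section~\ref{sec:applications} treats particular families, and
Sec.~\ref{sec:conclusions} discusses the results. Appendix~\ref{app:ricci}
derives the field equations in the form we use.

\section{Throat formation in Gaussian null coordinates}
\label{sec:general}

We consider the Lagrangian
$\mathrm{Scal}-2(\partial\phi)^2-w(\phi)\cF^2-2U(\phi)$ in $n+2\geq3$
dimensions, where $w>0$ and $U$ are smooth. The field equations are
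$\dd\cF=0$ and
\begin{equation}
\begin{gathered}
R_{\mu\nu}=2\partial_\mu\phi\,\partial_\nu\phi
 +2w\cF_{\mu\lambda}\cF_\nu{}^\lambda+\tfrac1n(2U-w\cF^2)g_{\mu\nu},\\
\nabla_\mu(w\cF^{\mu\nu})=0,\qquad
\Box\phi=\tfrac14w_\phi\cF^2+\tfrac12U_\phi .
\end{gathered}
\label{eq:eom}
\end{equation}
Einstein--Maxwell theory is the case $\phi=0$, $w=1$, $U=\Lambda$.

Let $S$ be a closed connected $n$-manifold. A \emph{family} is a sequence of
smooth solutions on $\{v\in\mathbb R,\ 0\leq\rho\leq1\}\times S$, invariant
under $K=\partial_v$. Each has a Killing horizon at $\rho=0$ with constant
surface gravity $\kappa>0$, and $\kappa\to0$ along the sequence. We suppress
the sequence label. Rescaling $K$ multiplies $\rho$ and $\kappa$ by the same
factor, so the unit length of the chart only fixes the normalization of $K$.

\subsection{Section data and radial equations}
\label{sec:data}

In Gaussian null coordinates~\cite{MI,KL} the fields are
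\begin{equation}
\begin{aligned}
\dd s^2&=2\dd v\dd\rho-f\dd v^2
 +\gamma_{AB}(\dd x^A+\beta^A\dd v)(\dd x^B+\beta^B\dd v),\\
\cF&=(E+\beta\cdot Z)\,\dd\rho\wedge\dd v+Z_A\,\dd\rho\wedge\dd x^A
 +\rho W_A\,\dd x^A\wedge\dd v+\tfrac12M_{AB}\,\dd x^A\wedge\dd x^B .
\end{aligned}
\label{eq:gnc}
\end{equation}
A prime denotes $\partial_\rho$ and a subscript $H$ denotes the value at
$\rho=0$. Thus $f_H=0$, $\beta_H=0$ and $f'_H=2\kappa$. Indices are moved
with $\gamma$, whose connection, Ricci tensor and scalar curvature are $D_A$,
$\cR_{AB}$ and $\cR$. We set
\begin{equation}
\chi_{AB}=\tfrac12\gamma_{AB}',\qquad
\theta=\tr\chi=(\ln\sqrt\gamma)',\qquad h^A=(\beta^A)'.
\end{equation}
The string Carroll expansion of the metric consists of $\kappa$, $\gamma_H$,
$h_H$ and $\chi_H$.

We call $\sd(\rho)=(\gamma,h,\phi,E,M)$ the \emph{section data}. They are the
induced metric, twice the normal connection (up to sign), the scalar, the
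normal electric field and the magnetic field of the section at $\rho$. Our
standing assumption is that, for each $k$ and uniformly along the family,
\begin{equation}
\sup_{0\leq\rho\leq1}
\bigl\|(\gamma,\gamma^{-1},h,\phi,E,M,W)\bigr\|_{C^k(S)}\leq C_k .
\label{eq:B}
\end{equation}
No radial derivative of these quantities is assumed bounded, and nothing is
assumed about $f$ or $Z$. Condition~\eqref{eq:B} holds for families that are
smooth through extremality. It also allows the corrections $\rho^s$
of~\cite{HKS} for every $s>0$. Below, $C$, $c$ and the constants in
$O(\cdot)$ are uniform along the family, and components refer to a fixed
finite atlas of $S$. Note that $\|\beta\|_{C^k}\leq C\rho$.

The following quantities depend only on the section data:
\begin{equation}
\begin{aligned}
P&=\tfrac1n\bigl[2U-2(n-1)wE^2-w|M|^2\bigr],\\
P_{AB}&=2\partial_A\phi\,\partial_B\phi+2wM_{AC}M_B{}^C
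 +\tfrac1n\bigl(2U+2wE^2-w|M|^2\bigr)\gamma_{AB},\\
\cD_{AB}[\sd]&=\cR_{AB}+D_{(A}h_{B)}-\tfrac12h_Ah_B-P_{AB},\\
F[\sd]&=\tfrac12|h|^2-\tfrac12D\cdot h+P ,
\end{aligned}
\label{eq:defs}
\end{equation}
where $|M|^2=M_{AB}M^{AB}$. Radial variation is measured by $\sigma\geq0$ and
$\se$, defined by
\begin{equation}
\sigma^2=|\chi|^2+2\phi'^2+2w|Z|^2,\qquad \se=\rho\sigma+|f|\sigma^2 .
\end{equation}
Appendix~\ref{app:ricci} shows that the $\rho\rho$, $\rho A$, $\rho v$ and
$AB$ Einstein equations take the form
\begin{align}
\theta'&=-\sigma^2,\label{eq:ray}\\
(h_A)'+\theta h_A&=2D_A\theta-2D^B\chi_{AB}+4\phi'\partial_A\phi
 +4w(M_{AB}Z^B-EZ_A),\label{eq:h}\\
\tfrac1{\sqrt\gamma}\bigl[\sqrt\gamma\,(f'-\beta\cdot h)\bigr]'
 &=D^A(h_A+2\chi_{AB}\beta^B)-2P+O(\se),\label{eq:f}\\
(f\chi_{AB})'-2\cL_\beta\chi_{AB}&=\cD_{AB}[\sd]+O(\se).\label{eq:AB}
\end{align}
Gauss's law and $\dd\cF=0$ give
\begin{equation}
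(\sqrt\gamma\,wE)'=-\partial_A(\sqrt\gamma\,wZ^A),\qquad
M_{AB}'=2\partial_{[A}Z_{B]},\qquad
(\rho W_A)'=\partial_A(E+\beta\cdot Z).
\label{eq:maxwell}
\end{equation}
Since $\se$ vanishes at the horizon, Eqs.~\eqref{eq:AB} and~\eqref{eq:f}
reduce there to the standard identities
\begin{equation}
2\kappa\chi_H=\cD[\sd_H],\qquad
\tfrac12\partial_\rho^2g_{vv}\big|_H=F[\sd_H]+\kappa\theta_H .
\label{eq:horizon}
\end{equation}
In particular $\kappa|\theta_H|\leq C$. On shell, the second order
coefficient isolated in~\cite{SM2} is therefore fixed by the string Carroll
data and the matter fields on the horizon.

To any $\rho$-independent data $\sd$ and any $\hk\geq0$ we associate the
throat
\begin{equation}
\begin{aligned}
g_{\hk}[\sd]&=2\dd V\dd R+\bigl(R^2F[\sd]-2\hk R\bigr)\dd V^2
 +2Rh_A\dd V\dd x^A+\gamma_{AB}\dd x^A\dd x^B,\\
\cF[\sd]&=\dd(RE\,\dd V)+M .
\end{aligned}
\label{eq:throat}
\end{equation}
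We call $\sd$ \emph{extremal} if $(g_0[\sd],\cF[\sd],\phi)$ solves the field
equations. By Eq.~\eqref{eq:AB} this implies $\cD[\sd]=0$. For $\hk>0$ the
map $(V,R)\mapsto(e^{\hk V}/\hk,\,Re^{-\hk V})$ preserves $R\,\dd V$ and
pulls $g_0[\sd]$ back to $g_{\hk}[\sd]$. As is well known~\cite{PLJ}, the
near extremal throat is thus a region of the extremal one.

\subsection{Radial estimates}
\label{sec:estimates}

All estimates in this subsection are for $0\leq\rho\leq\frac12$.

\emph{Focusing.} By Eqs.~\eqref{eq:B} and~\eqref{eq:ray}, the function
$u=\ln(\sqrt\gamma/\sqrt{\gamma_H})$ is bounded and concave in $\rho$ on
$[0,1]$. Hence $\theta(\rho)\geq[u(1)-u(\rho)]/(1-\rho)\geq-c$. Integrating
Eq.~\eqref{eq:ray}, with and without a factor $\rho$, gives at each point
of $S$
\begin{equation}
\theta\geq-c,\qquad
\int_0^{1/2}\!\sigma^2\dd\rho\leq\theta_H+c,\qquad
\int_0^{1/2}\!\rho\,\sigma^2\dd\rho
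 =u(\tfrac12)-\tfrac12\theta(\tfrac12)\leq C .
\label{eq:focus}
\end{equation}
The Cauchy--Schwarz inequality then gives
$\int_0^\rho s\sigma\,\dd s\leq C\rho$.

\emph{Variation of the data.} By the definitions and
Eqs.~\eqref{eq:h} and~\eqref{eq:maxwell}, the radial derivative of every
component of $\sd$ has the form $O(\sigma)+\partial_AO(\sigma)$. The norm of
$\sd(\rho_2)-\sd(\rho_1)$ in the Sobolev space $H^{-1}(S)$ is therefore at
most $C\sup_S\int_{\rho_1}^{\rho_2}\sigma\,\dd\rho$. Its norm in $H^m(S)$ is
bounded for every $m$ by Eq.~\eqref{eq:B}. For $0<q<1$, interpolation gives
\[
\|\cdot\|_{H^t}\leq\|\cdot\|_{H^{-1}}^{q}\|\cdot\|_{H^m}^{1-q},
\qquad t=(1-q)m-q .
\]
We choose $m$ so large that $t>k+n/2$. Sobolev embedding then yields, for
every $k$ and $0<q<1$,
\begin{equation}
\|\sd(\rho_2)-\sd(\rho_1)\|_{C^k}
\leq C_{k,q}\Bigl(\sup_S\int_{\rho_1}^{\rho_2}\!\sigma\,\dd\rho\Bigr)^{q}.
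\label{eq:transport}
\end{equation}

\emph{The temporal component.} Let $\bar\sd$ be any $\rho$-independent data
obeying the bounds~\eqref{eq:B}, and set
\[
\Delta(\rho)=\|\sd(\rho)-\bar\sd\|_{C^1},\qquad
\bar a=|\bar h|^2-F[\bar\sd]
 =\tfrac12|\bar h|^2+\tfrac12\bar D\cdot\bar h-\bar P .
\]
We multiply Eq.~\eqref{eq:f} by $\sqrt\gamma$ and integrate from the horizon.
The only term with an angular derivative of $\chi$ is
$I=\int_0^\rho\partial_A(T^{ABC}\gamma_{BC}')\,\dd s$, where
$T^{ABC}=\sqrt\gamma\,\gamma^{AB}\beta^C$. Integrating by parts in $s$,
\[
I=T^{ABC}\partial_A(\gamma-\bar\gamma)_{BC}\big|_\rho
 +\int_0^\rho\bigl[\partial_AT^{ABC}\gamma_{BC}'
 -(T^{ABC})'\partial_A(\gamma-\bar\gamma)_{BC}\bigr]\dd s .
\]
Here $|T|+|\partial_AT|\leq Cs$, $|T'|\leq C(1+s\sigma)$ and $\Delta\leq C$,
so
\[
|I|\leq C\rho\Delta(\rho)+C\int_0^\rho(\Delta+s\sigma)\,\dd s .
\]
In the other terms we replace $\sd$ by $\bar\sd$, using
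$\beta=\rho\bar h+O(\int_0^\rho\Delta\,\dd s)$. The result is
\begin{equation}
|f'-2\kappa-2\bar a\rho|\leq C\Bigl[\kappa\Delta(0)+(\kappa+\rho)\Delta(\rho)
 +\int_0^\rho\bigl(\Delta+s\sigma+|f|\sigma^2\bigr)\dd s\Bigr].
\label{eq:fest}
\end{equation}
At a fixed point of $S$, let $\mu(\rho)=\max_{[0,\rho]}|f'|$. Then
$|f(s)|\leq s\mu(s)$, and Eq.~\eqref{eq:fest} implies
$\mu(\rho)\leq C(\kappa+\rho)+C\int_0^\rho\mu\,s\sigma^2\dd s$. Gr\"onwall's
inequality and the last bound in Eq.~\eqref{eq:focus} give
$\mu\leq C(\kappa+\rho)$, and hence
\begin{equation}
|f|\leq C\rho(\kappa+\rho).
\label{eq:fbound}
\end{equation}

\subsection{Near extremal scaling and distance to the throat}
\label{sec:scaling}

Let $\kappa\leq\eps\leq\frac12$. Following~\cite{SM2} we set $\rho=\eps R$,
$v=V/\eps$ and $\hk=\kappa/\eps$, and write $g^\eps$ for the metric in the
new chart. Its nonconstant components are
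\[
g^\eps_{VV}=\eps^{-2}(|\beta|^2-f),\qquad g^\eps_{VA}=\eps^{-1}\beta_A,\qquad
g^\eps_{AB}=\gamma_{AB}.
\]
By Eq.~\eqref{eq:fbound} they are bounded for $0\leq R\leq1$. We define
\begin{equation}
\delta=\eps\bigl(1+\max_S|\theta_H|\bigr).
\end{equation}
Suppose $\delta\leq1$, and fix $0<p<\frac12$. Equation~\eqref{eq:focus} gives
$\int_0^\eps\sigma^2\dd\rho\leq C\delta/\eps$, and so
$\int_0^\eps\sigma\,\dd\rho\leq C\delta^{1/2}$. By Eq.~\eqref{eq:transport}
with $q=2p$, the data stay within $C\delta^p$ of $\sd_H$ for $\rho\leq\eps$.
Consequently $\eps^{-1}\beta=Rh_H+O(\delta^p)$.

We now use Eq.~\eqref{eq:fest} with $\bar\sd=\sd_H$. The terms containing
$\Delta$ are $O(\eps\delta^p)$, and the other two satisfy
\[
\int_0^\eps s\sigma\,\dd s\leq C\eps\delta^{1/2},\qquad
\int_0^\eps|f|\sigma^2\dd s\leq C\eps\delta .
\]
One integration gives $\eps^{-2}f=2\hk R+\bar aR^2+O(\delta^p)$. We have
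shown that, for every $k$, every $0<p<\frac12$ and all $0\leq R\leq1$,
\begin{equation}
\boxed{\;\|\sd(\eps R)-\sd_H\|_{C^k(S)}
 +\bigl\|g^\eps-g_{\hk}[\sd_H]\bigr\|_{C^0(S)}\leq C_{k,p}\,\delta^{p}.\;}
\label{eq:main}
\end{equation}
For $\delta>1$ this also holds, because the left side is bounded.

If the family is smooth through extremality, $\theta_H$ is bounded and
$\delta=O(\eps)$. Equation~\eqref{eq:main} then reproduces the limit
of~\cite{SM2}, although in that case Taylor's theorem gives the faster rate
$O(\eps)$. In general $\theta_H$ and all higher Taylor coefficients may
diverge, provided $\eps\max_S|\theta_H|\to0$.

\subsection{Regions of nearly constant area}
\label{sec:plateau}

The converse statement, and the applications, require control of the solution
from the area alone. Suppose that along the family
\begin{equation}
\kappa\leq\eps\to0,\qquad 0\leq\rho_1/\eps\to0,\qquad
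\cA(\eps)-\cA(\rho_1)\to0 .
\label{eq:plateau}
\end{equation}
By Eq.~\eqref{eq:B} we may pass to a subsequence with $\sd(\eps)\to\sd_*$ in
$C^\infty(S)$. We prove three statements.
\begin{enumerate}
\item[(i)] $\sd(\eps R)\to\sd_*$ in $C^\infty(S)$, locally uniformly for
$0<R\leq1$.
\item[(ii)] The data $\sd_*$ are extremal.
\item[(iii)] If $\kappa/\eps\to0$, then $g^\eps\to g_0[\sd_*]$ locally
uniformly for $0<R\leq1$.
\end{enumerate}

The function $\tilde u=u+c\rho$ is concave and nondecreasing on
$[0,\frac12]$, and
$e^{c\rho}\cA(\rho)=\int_Se^{\tilde u}\,\dd\mathrm{vol}_H$. By
Eq.~\eqref{eq:plateau}, the nonnegative function
$\tau=\tilde u(\eps)-\tilde u(\rho_1)$ tends to zero in $L^1(S)$. It is
bounded in $C^1(S)$, so it tends to zero uniformly. For fixed $0<t<1$,
concavity gives
\begin{equation}
\eps\int_{t\eps}^{\eps}\sigma^2\dd\rho\leq\eps\,\tilde u'(t\eps)
 \leq\frac{\eps\,\tau}{t\eps-\rho_1}\longrightarrow0
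\label{eq:small}
\end{equation}
uniformly on $S$. Hence $\int_{t\eps}^\eps\sigma\,\dd\rho\to0$, and
Eq.~\eqref{eq:transport} proves (i).

The interval $[0,t\eps]$ contributes at most $Ct$ to
$\eps^{-1}\int_0^\eps s\sigma\,\dd s$ and to
$\eps^{-1}\int_0^\eps\|\sd-\sd_*\|_{C^k}\dd s$. Since $t$ is arbitrary, both
quantities tend to zero. It follows that $\eps^{-1}\beta\to Rh_*$ in
$C^\infty(S)$. Integrating the last equation in~\eqref{eq:maxwell} shows
that $W\to\dd E_*$ for $R>0$, first as a distribution and then, by
Eq.~\eqref{eq:B}, in $C^\infty(S)$.

We now write the field equations in the scaled chart, on $t<R<1$. The scaled
versions of $\chi$, $\phi'$ and $Z$ are $O(\eps\sigma)$, and they tend to
zero in $L^2$ by Eq.~\eqref{eq:small}. The scaled function $\eps^{-2}f$ is
bounded. Thus $\se\to0$ in $L^1$, the left side of Eq.~\eqref{eq:AB} tends to
zero as a distribution, and $\cD[\sd_*]=0$. Moreover $\cF\to\cF[\sd_*]$ in
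$L^2$. The matter equations are in divergence form, with sources at most
quadratic in $\cF$, and $f$ enters them only multiplied by $Z$ or $\phi'$.
They therefore pass to the limit and hold in the metric $g_0[\sd_*]$.

For this metric the $RR$ and $RA$ Einstein equations are trivial, the $RV$
equation is the definition of $F$, and the $AB$ equation is $\cD=0$. By
scaling symmetry the errors in the $VA$ and $VV$ equations are proportional
to $R$ and $R^2$. The contracted Bianchi identity says that first the former
and then the latter is independent of $R$, so both vanish. This proves (ii).

For (iii) we divide Eq.~\eqref{eq:fest} by $\eps$ and take $\bar\sd=\sd_*$.
By Eqs.~\eqref{eq:focus} and~\eqref{eq:fbound},
\[
\eps^{-1}\int_0^\eps|f|\sigma^2\dd s\leq C(\kappa/\eps+t)
 +C\eps\int_{t\eps}^\eps\sigma^2\dd s ,
\]
which tends to zero because $t$ is arbitrary. The other terms tend to zero by
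(i) and the limits above. Hence $\eps^{-2}f\to\bar aR^2$, which proves (iii).

\subsection{Criterion for throat formation}
\label{sec:criterion}

From now on we assume $\sd_H\to\sd_0$ in $C^\infty(S)$. By Eq.~\eqref{eq:B},
every subsequence has a further subsequence with this property. We say that
\emph{the throat forms} if, for $\eps=\kappa$, the metrics $g^\eps$ converge
locally uniformly on $R\geq0$ to a metric of the form~\eqref{eq:throat}, with
some $R$-independent coefficients. Our main result is
\begin{equation}
\boxed{\;\kappa\cA'(0)\to0\iff\text{the throat forms}\iff
\cA(\kappa)-\cA(0)\to0\iff\sd_0\text{ is extremal}.\;}
\label{eq:criterion}
\end{equation}
When these conditions hold, the limit is $g_1[\sd_0]$. It solves the field
equations and is isometric to a region of the extremal near horizon geometry
$g_0[\sd_0]$.

We prove that each condition implies the next, cyclically. By
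Eq.~\eqref{eq:horizon} and the bound $\theta_H\geq-c$,
\begin{equation}
2\kappa\theta_H\longrightarrow\tr\cD[\sd_0]\geq0
\quad\text{uniformly on }S .
\label{eq:sign}
\end{equation}
Since $\cA'(0)=\int_S\theta_H$, the first condition forces
$\tr\cD[\sd_0]=0$, and so $\kappa\max_S|\theta_H|\to0$. For any $R_1\geq1$,
Eq.~\eqref{eq:main} with $\eps=R_1\kappa$ then gives convergence to
$g_1[\sd_0]$ on $\rho\leq R_1\kappa$. Thus the throat forms. This in turn
implies the third condition, because the limiting transverse metric is
independent of $R$.

The third condition is Eq.~\eqref{eq:plateau} with $\eps=\kappa$ and
$\rho_1=0$. Along a subsequence it produces extremal data $\sd_*$, with
$\sd(t\kappa)\to\sd_*$ for each $0<t\leq1$. From Eq.~\eqref{eq:focus} and
$\kappa|\theta_H|\leq C$ we have
$\int_0^{t\kappa}\sigma\,\dd\rho\leq Ct^{1/2}$. Equation~\eqref{eq:transport}
gives $\|\sd_*-\sd_0\|_{C^0}\leq Ct^{1/4}$ for all $t$, so $\sd_0=\sd_*$ is
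extremal. Finally, extremal data have $\cD[\sd_0]=0$, and Eq.~\eqref{eq:sign}
returns the first condition. This proves Eq.~\eqref{eq:criterion}.

Even when the criterion fails, an extremal geometry appears farther out. We
use the pigeonhole argument that usually accompanies a monotone quantity.
Divide $[\kappa,\kappa^{1/2}]$ into $m=\lfloor|\ln\kappa|^{1/2}\rfloor$
intervals whose endpoints have a common ratio. This ratio is
$\kappa^{-1/(2m)}$ and tends to infinity. The function $e^{c\rho}\cA(\rho)$
is bounded and nondecreasing, so on one of the intervals, $[\rho_1,\eps]$, it
increases by at most $C/m$. Then Eq.~\eqref{eq:plateau} holds and
$\kappa/\eps\to0$. Along a subsequence we obtain
\begin{equation}
\boxed{\;\kappa\ll\eps\ll1,\qquad g^\eps\to g_0[\sd_*],\qquad
\sd_*\text{ extremal},\qquad \cA_*\geq\cA_0,\;}
\label{eq:intermediate}
\end{equation}
where $\cA_*$ and $\cA_0$ are the areas of $\sd_*$ and $\sd_0$. If
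$\cA_*=\cA_0$, monotonicity gives $\cA(\kappa)-\cA(0)\to0$ along the
subsequence. Then $\sd_0$ is extremal, and the throat forms for the whole
family. Failure therefore requires $\cA_*>\cA_0$.

\section{Applications to black hole families}
\label{sec:applications}

We first check the coefficient $F$ against known solutions. We then verify
the criterion for two classes of black holes, and finally test the limits of
the general result. Assumption~\eqref{eq:B} is in force throughout.

\subsection{Reissner--Nordstr\"om and BTZ black holes}

For RN with horizon radii $r_\pm$ we have $h=0$, $P=-r_-/r_+^3$ and
$\kappa\theta_H=(r_+-r_-)/r_+^3$. The second identity in
Eq.~\eqref{eq:horizon} gives $(r_+-2r_-)/r_+^3$.

For BTZ black holes with $\AdS$ radius $\ell$, we have $P=-2/\ell^2$ for any
charge. The charged extremal horizon has $h=0$, so $F=-2/\ell^2$. The neutral
solution with horizon radii $C_\pm$ has $|h|^2=4C_-^2/(\ell C_+)^2$,
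$\theta_H=1/C_+$ and $\kappa=(C_+^2-C_-^2)/(\ell^2C_+)$. The identity then
gives $-\kappa/C_+$. All three values agree with the second order pullbacks
computed in~\cite{SM2}.

\subsection{Static and higher genus charged black holes}
\label{sec:static}

Consider four dimensional Einstein--Maxwell theory with $\Lambda\leq0$. Let
$S$ be oriented, of genus $\mathsf g$, and write $M=B\,\dd\mathrm{vol}$.
Suppose that $\mathsf g\geq1$, or that $K$ is hypersurface orthogonal for
every member of the family. We make no assumption on the asymptotic region
and impose no spatial symmetry.

We use the classification of extremal horizons in this
theory~\cite{CT,KLAdS,KaLe,CKL}. If $h$ is closed, then $h=0$ and the
curvature, $E$ and $B$ are constant. If $h$ is not exact, then $S$ is a
sphere. For $\mathsf g\geq1$ the data $\sd_*$ in Eq.~\eqref{eq:intermediate}
are therefore of the constant type.

In the static case, the $\dd\rho\wedge\dd x^1\wedge\dd x^2$ component of
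$K\wedge\dd K=0$ reads $\dd_S\beta=\beta\wedge\beta'$. Here $\beta$ is viewed
as a one-form on $S$, so that $(\beta_A)'=h_A+2\chi_{AB}\beta^B$. In the
limit of Sec.~\ref{sec:plateau} this becomes
$R\,\dd h_*=R\,h_*\wedge h_*=0$. Again $\sd_*$ is of the constant type.

By Eq.~\eqref{eq:maxwell} the fluxes $\int_SE$ and $\int_SB$ do not depend on
$\rho$, so they agree for $\sd_0$ and $\sd_*$. Let $Q^2$ be the sum of their
squares. For any data with these fluxes and area $\cA$, the Gauss--Bonnet
theorem and the Cauchy--Schwarz inequality give
\begin{equation}
\begin{aligned}
\frac12\int_S\tr\cD
&=4\pi(1-\mathsf g)-\Lambda\cA-\int_S\bigl(\tfrac14|h|^2+E^2+B^2\bigr)\\
&\leq4\pi(1-\mathsf g)-\Lambda\cA-\frac{Q^2}{\cA}\equiv\Psi(\cA).
\end{aligned}
\label{eq:psi}
\end{equation}
This is the computation behind the area--charge
inequality~\cite{Gibbons,Simon}. Equality holds exactly when $h=0$ and $E,B$
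are constant. Hence $\Psi(\cA_*)=0$. For $\Lambda\leq0$ the function $\Psi$
is nondecreasing, so Eqs.~\eqref{eq:sign} and~\eqref{eq:intermediate} imply
\[
0\leq\lim\kappa\cA'(0)\leq\Psi(\cA_0)\leq\Psi(\cA_*)=0 .
\]
\emph{The throat therefore always forms.} Equality in Eq.~\eqref{eq:psi}
shows that it is a direct product with $F=\Lambda-E_0^2-B_0^2$ and a constant
curvature metric on $S$. It is a region of $\AdS_2\times S$ unless
$\Lambda=Q=0$. Under assumption~\eqref{eq:B}, this proves at the nonlinear
level the persistence of the throat observed in~\cite{HKS}.

\subsection{Axisymmetric vacuum black holes}
\label{sec:kerr}

Consider four dimensional vacuum solutions with $\Lambda=0$ and $S=S^2$. Let
$\eta$ generate a $2\pi$-periodic rotation of $S$, and suppose that its
extension, independent of $v$ and $\rho$, is a Killing field of every member.
The angular momentum is $J=(16\pi)^{-1}\int_Sh_A\eta^A$. Contracting
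Eq.~\eqref{eq:h} with $\eta$ and integrating shows that $J$ is independent of
$\rho$. It therefore has the same value for $\sd_0$ and $\sd_*$. An
axisymmetric extremal vacuum horizon on $S^2$ is that of extremal
Kerr~\cite{Hajicek,LP}, so $\cA_*=8\pi|J|$.

For $\sd_0$, Eq.~\eqref{eq:sign} states that
$\cR+D\cdot h-\frac12|h|^2\geq0$. Let $h_\eta$ be the part of $h$ along
$\eta$, and let $\alpha$ be any axisymmetric function. We multiply by
$\alpha^2/2$, integrate by parts and complete the square in $h-h_\eta$. This
gives
\begin{equation}
\int_S\bigl(|D\alpha|^2+\tfrac12\alpha^2\cR\bigr)
\geq\frac14\int_S\alpha^2|h_\eta|^2 .
\end{equation}
This is inequality (12) of Jaramillo, Reiris and Dain~\cite{JRD}.
Following~\cite{DR}, they show that its validity for all axisymmetric
$\alpha$ implies $\cA_0\geq8\pi|J|$. Hence $\cA_0=\cA_*$. \emph{The throat
always forms, and it is the near NHEK geometry.} No asymptotic condition has
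been used, so the black holes may be distorted by matter outside the chart.

\subsection{A family with no smooth extremal limit}
\label{sec:rough}

For the last two examples we take $n=2$, $U=0$ and
\begin{equation}
\dd s^2=2\dd t\,\dd z-\frac{z^2-b^2}{r(z)^2}\dd t^2+r(z)^2\dd\Omega_2^2,
\qquad \cF=\sin\vartheta\,\dd\vartheta\wedge\dd\varphi,\qquad \phi=\phi(z).
\end{equation}
With a dot for $\dd/\dd z$, the field equations reduce to
\begin{equation}
\frac{\dd}{\dd z}\Bigl[(z^2-b^2)\frac{\dot r}{r}\Bigr]=1-\frac{w}{r^2},\qquad
\frac{\dd}{\dd z}\bigl[(z^2-b^2)\dot\phi\bigr]=\frac{w_\phi}{2r^2},\qquad
\ddot r=-r\dot\phi^2 .
\label{eq:ode}
\end{equation}
The first two imply that $(z^2-b^2)^2(\ddot r/r+\dot\phi^2)$ is constant, so
the third follows for solutions regular at $z=b$. Setting $z=b+L\rho$ and
$t=v/L$ gives the form~\eqref{eq:gnc}, with $\kappa=b/[Lr(b)^2]$.
Condition~\eqref{eq:B} holds if $r$, $1/r$ and $\phi$ are uniformly bounded
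on $[b,b+L]$.

Fix $\frac12<s_1<s<s_2<1$, and take $b=1$ and $w=1+s(s+1)\phi^2$. For small
$a>0$, consider the solution that is analytic at the regular singular point
$z=1$, with $\phi(1)=a$ and $r(1)^2=w(a)$. It has $\dot r(1)=0$. The function
$y=(z^2-1)\dot\phi/\phi$ obeys
\[
\dot y=\lambda-\frac{y^2}{z^2-1},\qquad y(1)=0,\qquad
\lambda=\frac{s(s+1)}{r^2}.
\]
As long as $r$ stays in a small fixed neighborhood of $1$, we have
$s_1(s_1+1)<\lambda<s_2(s_2+1)$. Then $s_1(z-1)$ is a strict subsolution and
$s_2(z-1/z)$ is a strict supersolution. Therefore
\begin{equation}
\frac{s_1}{z+1}\leq\frac{\dot\phi}{\phi}\leq\frac{s_2}{z}.
\label{eq:barrier}
\end{equation}
For $z\leq z_1$ the lower bound gives $\phi(z)\leq\phi(z_1)(2z/z_1)^{s_1}$.
Since $2s_1>1$, the upper bound then gives
$\int_1^{z_1}\dot\phi^2\dd z\leq C\phi(z_1)^2/z_1$. The last equation
in~\eqref{eq:ode} implies $|r(z_1)-r(1)|\leq C\phi(z_1)^2$.

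By continuity, $r$ remains in the chosen neighborhood until $\phi$ reaches a
small value $\phi_1$ that is independent of $a$. Let this happen at $z=1+L$.
Equation~\eqref{eq:barrier} gives $\phi_1\leq a(1+L)^{s_2}$. As $a\to0$ we
thus obtain a family satisfying Eq.~\eqref{eq:B}, with $L\to\infty$,
$\kappa L\to1$ and $a\geq\kappa^{s_2}/C$.

This family has $\theta_H=0$, so it forms the throat $\AdS_2\times S^2$. Its
second order expansion has no limit, because
\[
\phi'_H=\tfrac12La\lambda_H\geq\kappa^{s_2-1}/C\to\infty,\qquad
r''_H=-r_H\phi_H'^2\to-\infty .
\]
It therefore lies outside the hypothesis of~\cite{SM2}.

The family also tests the rate. For $\eps=\kappa$ we have $\delta=\kappa$,
and Eq.~\eqref{eq:barrier} gives
$\phi|_{\rho=\kappa}-\phi_H\geq a/C\geq\delta^{s_2}/C$. Since $s_2$ can be
chosen arbitrarily close to $\frac12$, no exponent $p>\frac12$ is valid in
Eq.~\eqref{eq:main} for all the theories~\eqref{eq:eom}.

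\subsection{A family with no throat}
\label{sec:wall}

Take $b=3$ and, for $z\geq3$,
\begin{equation}
r=1-\frac1{z^2},\qquad \zeta\equiv\sin\frac{\phi}{\sqrt6}=\frac1z,\qquad
w=1-51\zeta^4+18\zeta^6 .
\end{equation}
The function $w$ is positive for $0\leq\zeta\leq\frac13$, and we extend it to
a smooth positive function of $\phi$. Substitution shows that
Eq.~\eqref{eq:ode} holds. Letting $L\to\infty$ gives a family that satisfies
Eq.~\eqref{eq:B} and has $\kappa\to0$. Its members are increasingly long
portions of a single spacetime.

At fixed $\rho>0$ the metrics converge smoothly to $\AdS_2\times S^2$.
However, $\kappa\theta_H=81/128$ for every $L$, so the throat does not form.
The areas are $\cA_0=4\pi(8/9)^2<\cA_*=4\pi$, and the difference is carried
by a scalar domain wall at $\rho\sim\kappa$. The criterion is thus a genuine
condition. It does not follow from Eq.~\eqref{eq:B}, $\kappa\to0$ and
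convergence of the exterior.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the near extremal throat does not depend on smoothness
through extremality. Under the section bounds~\eqref{eq:B}, its formation is
equivalent to $\kappa\cA'(0)\to0$, and the horizon data determine the whole
limiting metric. For the two four dimensional classes of
Secs.~\ref{sec:static} and~\ref{sec:kerr}, the section bounds alone suffice.

The Raychaudhuri equation takes the place of the Taylor remainder. It bounds
the radial variation of the section data by the change in one expansion.
The remaining equations then force the quadratic behavior of $g_{vv}$ across
the throat, even when the second order expansion at the horizon diverges.

We have assumed the section bounds, and have not derived them from boundary
conditions at infinity. The convergence we prove for the full metric is
uniform, and we make no claim about radial derivatives. Removing these two
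limitations is a natural next step. A sharp area--angular momentum inequality
for $\Lambda<0$ should also extend Sec.~\ref{sec:kerr} to distorted
Kerr--AdS black holes.

\appendix
\section{Field equations in Gaussian null coordinates}
\label{app:ricci}

Equivalent formulas are standard~\cite{MI}. We include a derivation because
the estimates depend on the structure of the error terms. The vectors
\[
\nu=\partial_\rho,\qquad l=\partial_v+\tfrac12f\partial_\rho-\beta^A\partial_A
\]
are null and normal to the sections, with $g(\nu,l)=1$. Let $X,Y$ be vector
fields on $S$, independent of $v$ and $\rho$. Then
$[\nu,l]=\frac12f'\nu-h$ and $[l,X]=-[\beta,X]-\frac12X(f)\nu$. With
$\xi_{AB}=\frac12f\chi_{AB}-D_{(A}\beta_{B)}$, the Koszul formula gives
\begin{equation}
\begin{gathered}
\nabla_\nu\nu=0,\qquad \nabla_\nu l=-\tfrac12h,\qquad
\nabla_l\nu=\tfrac12h-\tfrac12f'\nu,\qquad
\nabla_ll=\tfrac12f'l+\tfrac12Df,\\
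\nabla_X\nu=\nabla_\nu X=\chi X+\tfrac12h(X)\nu,\qquad
\nabla_Xl=\xi X-\tfrac12h(X)l,\\
\nabla_YX=D_YX-\chi(X,Y)l-\xi(X,Y)\nu .
\end{gathered}
\end{equation}
The spacetime divergences of $\nu$, $l$ and $X$ are $\theta$,
$\frac12f'+\tr\xi$ and $D\cdot X$. For any vector fields $V_1,V_2$,
\[
\mathrm{Ric}(V_1,V_2)=\operatorname{div}(\nabla_{V_1}V_2)
 -V_1(\operatorname{div}V_2)-\tr(\nabla V_1\circ\nabla V_2).
\]
The traces we need are
\begin{equation}
\begin{gathered}
\tr(\nabla\nu\circ\nabla\nu)=|\chi|^2,\qquad
\tr(\nabla\nu\circ\nabla X)=\chi^{AB}D_AX_B,\qquad
\tr(\nabla\nu\circ\nabla l)=\chi\cdot\xi-\tfrac12|h|^2,\\
\tr(\nabla X\circ\nabla X)=D_AX^BD_BX^A+\tfrac12h(X)^2
 -4\chi X\cdot\xi X+2\chi(X,[\beta,X]).
\end{gathered}
\end{equation}
Using $(D\cdot\beta)'=D\cdot h+\beta\cdot D\theta$ and
$\xi_{AB}'=\frac12(f\chi_{AB})'-D_{(A}h_{B)}-\cL_\beta\chi_{AB}$, we obtain
\begin{equation}
\begin{aligned}
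R_{\rho\rho}&=-\theta'-|\chi|^2,\\
R_{\rho A}&=\tfrac12\bigl[(h_A)'+\theta h_A\bigr]+D^B\chi_{AB}-D_A\theta,\\
\mathrm{Ric}(\nu,l)&=-\tfrac12f''-\tfrac12(f\theta)'+\tfrac12D\cdot h
 +\tfrac12|h|^2+\beta\cdot D\theta-\chi\cdot\xi,\\
R_{AB}&=\cR_{AB}+D_{(A}h_{B)}-\tfrac12h_Ah_B-(f\chi_{AB})'
 +2\cL_\beta\chi_{AB}\\
&\quad-(\tr\xi)\chi_{AB}-\theta\xi_{AB}+4\chi_{(A}{}^C\xi_{B)C}.
\end{aligned}
\end{equation}
Since $\partial_v=l-\frac12f\nu+\beta$, the first three combine to give
\begin{equation}
2R_{\rho v}=-\tfrac1{\sqrt\gamma}\bigl[\sqrt\gamma\,(f'-\beta\cdot h)\bigr]'
 +D^A(h_A+2\chi_{AB}\beta^B).
\end{equation}

For the Maxwell field, $\cF(\nu,l)=E$, $\cF(\nu,\partial_A)=Z_A$ and
\[
N_A\equiv\cF(l,\partial_A)=\tfrac12fZ_A-\rho W_A-\beta^BM_{BA}.
\]
The contractions in Eq.~\eqref{eq:eom} are
\begin{equation}
\begin{gathered}
\cF^2=|M|^2-2E^2+4Z\cdot N,\qquad \cF_{\rho\mu}\cF_\rho{}^\mu=|Z|^2,\qquad
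\cF_{\rho\mu}\cF_A{}^\mu=M_{AB}Z^B-EZ_A,\\
\cF_{\rho\mu}\cF_v{}^\mu=-E^2-E\beta\cdot Z-\rho W\cdot Z,\qquad
\cF_{A\mu}\cF_B{}^\mu=M_{AC}M_B{}^C+2Z_{(A}N_{B)}.
\end{gathered}
\end{equation}
By Eq.~\eqref{eq:B}, $|\xi|+|N|\leq C(\rho+|f|\sigma)$. Every product of
$\xi$, $N$, $\beta$ or $\rho W$ with $\chi$ or $Z$ is therefore $O(\se)$.
The field equations give $R_{\rho v}=P+O(\se)$ and $R_{AB}=P_{AB}+O(\se)$,
and Eqs.~\eqref{eq:ray}--\eqref{eq:AB} follow. Gauss's law in
Eq.~\eqref{eq:maxwell} follows from $\cF^{v\rho}=E$ and $\cF^{vA}=Z^A$.

\end{document}
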